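\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Dim}{\operatorname{Dim}}

\begin{document}

\title{Splitting of supermartingales among many referees:\\ the exact thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Several referees toss a coin in turn. By a theorem of Muchnik, the
resulting sequence may be non-random although no lower semicomputable
supermartingale wins against any single referee. We find exactly how
much non-randomness can be hidden in this way when the number of
referees is arbitrary. A sequence of effective dimension less than
$1-1/(2\ln2)$ can always be blamed on some referee. The sum of the
on-line complexities of the referees exceeds the complexity of the
sequence by at most $\log(1+1/\sqrt2)$ per bit. Both constants are
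optimal. We also find the optimal lower bound for the dimension of a
sequence in terms of the success rate of semicomputable predictors.
\end{abstract}

\section{Referees, supermartingales and dimension}

We write $x_{1:n}$ for the first $n$ bits of a string or sequence $x$,
and $\Lambda$ for the empty string; $\log$ is the binary logarithm and
$\ln$ the natural one. A real function is \emph{lower semicomputable}
if an algorithm produces non-decreasing rational approximations that
converge to its values. A \emph{supermartingale} is a function $t\ge0$
on binary strings with $t(x0)+t(x1)\le2t(x)$. It \emph{wins} on a
sequence $\omega$ if the numbers $t(\omega_{1:n})$ are unbounded. The
Martin-L\"of random sequences are those on which no lower
semicomputable supermartingale wins.

The degree of non-randomness is measured by prefix complexity $K$
(see~\cite{suv}). The \emph{effective Hausdorff} and \emph{packing
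dimensions} of $\omega$ are~\cite{may,ahlm}
$$
\dim\omega=\liminf_n\frac{K(\omega_{1:n})}{n},\qquad
\Dim\omega=\limsup_n\frac{K(\omega_{1:n})}{n}.
$$

Now let the bits be produced by $k\ge2$ referees. A \emph{schedule} is
a total computable function that says, given the previous bits, who
tosses the coin next. In the \emph{cyclic} schedule, referee $i$ is
responsible for the steps $i,i+k,i+2k,\ldots$ A supermartingale $t$
\emph{bets against referee $i$} if $t(x0)=t(x1)=t(x)$ whenever the step
after $x$ belongs to somebody else. Its bets may depend on all the
previous bits. Referee $i$ \emph{is to blame} for $\omega$ if some
lower semicomputable supermartingale of this kind wins on $\omega$.

Among the lower semicomputable supermartingales that bet against
referee $i$ there is one, $t_i$, that is maximal up to a constant
factor. The \emph{on-line complexity} of this referee's part of $x$ is
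$$
C_i(x)=n_i-\log t_i(x),
$$
where $n_i$ is the number of bits of $x$ she has produced. Up to
$O(\log|x|)$, it is the length of the shortest program that computes
each of her bits from the preceding bits of $x$~\cite{csvv}.

\section{How large a flaw can be hidden}

A positive computable martingale is a product of $k$ computable
martingales, one against each referee, so any flaw that it detects can
be blamed on somebody. Muchnik~\cite{much} discovered that this fails
in the semicomputable case. For two alternating referees he constructed
a non-random sequence for which neither is to blame.

How far from random can such a sequence be? For two alternating
referees, Barmpalias and Liu~\cite{bl} showed that its dimension is at
least $1/2$, and gave an example with packing dimension at most
$\log\sqrt3$. Bauwens~\cite{bau} showed that the largest possible
excess of $C_1+C_2$ over $K$, per bit, is at least $\frac12\log\frac32$
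and is less than $\frac12$. He also showed that for any $k$ all the
$C_i$ can be almost as large as $K$.

For $k$ cyclic referees there is an easy argument: a referee is to
blame if the entire prefix of length $n$ has a description much shorter
than her own $n/k$ bits. It shows that the dimension is at least $1/k$,
and similarly that the excess is at most $1-1/k$ per bit. These bounds
become empty as $k$ grows, so one might expect that a large team can
hide any flaw. Our main result says that it cannot, and gives the exact
limit. Let
$$
d=1-\frac{1}{2\ln2}=0.2786\ldots,\qquad
\gamma=\log\Bigl(1+\frac1{\sqrt2}\Bigr)=0.7715\ldots
$$

\medskip

\textbf{Theorem 1}. \emph{\textup{(a)} If $\dim\omega<d$, then for any
number of referees and any schedule some referee is to blame for
$\omega$.}

\emph{\textup{(b)} For the cyclic schedule with $k$ referees there is a
sequence $\omega$ such that nobody is to blame for it and
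$\Dim\omega\le d+O(\frac{\log k}{k})$.}

\medskip

So the amount of randomness deficiency that can be hidden is exactly
half a nat per toss.

\medskip

\textbf{Theorem 2}. \emph{\textup{(a)} For any number of referees and
any schedule,
$$
C_1(x)+\dots+C_k(x)\le K(x)+\gamma|x|+O(1),
$$
where the constant does not depend on $x$.}

\emph{\textup{(b)} For the cyclic schedule with $k$ referees there is a
sequence whose sufficiently long prefixes $x$ all satisfy
$C_1(x)+\dots+C_k(x)\ge K(x)+\bigl(\gamma-O(\frac{\log k}{k})\bigr)|x|$.}

\medskip

Both theorems rest on the question of how well a compressible sequence
can be predicted one bit at a time. A \emph{predictor} is a function
$g\ge0$ on non-empty strings such that $g(x0)+g(x1)\le1$. A lower
semicomputable predictor describes a probabilistic algorithm that reads
$x$, guesses the next bit $b$ with probability $g(xb)$, and may never
answer. Its expected number of correct guesses on $x$ is
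$$
G(x)=g(x_{1:1})+g(x_{1:2})+\dots+g(x).
$$
The \emph{predictability} of $\omega$ is the supremum of
$\limsup G(\omega_{1:n})/n$ over all lower semicomputable predictors.
Put $\varphi(\pi)=\ln(1/\pi)-1+\pi$, and note that
$d=\varphi(1/2)/\ln2$.

\medskip

\textbf{Theorem 3}. \emph{Let $\pi\in[1/2,1]$. The infimum of
$\dim\omega$ over all sequences of predictability at most $\pi$ equals
$\varphi(\pi)/\ln2$. The same is true for $\Dim\omega$.}

\medskip

For polynomial-time predictors and polynomial-time dimension, Fortnow
and Lutz~\cite{fl} proved that the optimal lower bound is $2(1-\pi)$.
The semicomputable answer has a different shape: a small dimension
$\varepsilon$ guarantees an error rate of order $\sqrt\varepsilon$
only. The usual way to obtain a predictor, by dividing consecutive
values of a supermartingale, destroys semicomputability.

Our constants are exact as $k\to\infty$. We do not determine the best
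constants for a fixed $k$; in particular, Bauwens's question about the
exact excess for $k=2$ is not answered here.

The examples follow Muchnik's scheme~\cite{much}, in which games on
finite trees are put on top of each other. As in~\cite{bl}, we keep the
sum of the opponent's supermartingales below a threshold. The
construction of predictors and the strategy for the finite game are
new. Both come from cutting a plane region into strips.

\section{Construction of predictors}

A \emph{region} is a closed set $D\subset[0,1]^2$ that contains, with
each of its points, all coordinatewise smaller points of the square,
and contains $(\varepsilon,1)$ and $(1,\varepsilon)$ for some
$\varepsilon>0$. It is \emph{computable} if the lengths of its
horizontal and vertical sections are computable functions of the level.

\medskip

\textbf{Cutting Lemma}. \emph{Let $D_v$ be a region of area $W_v$,
computable uniformly in the string $v$. There is a lower semicomputable
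function $a$ such that $(a(v0),a(v1))\in D_v$ for all $v$, and for all
$x$}
$$
2^{-K(x)}\le\prod_{i=1}^{|x|}\frac{a(x_{1:i})}{W_{x_{1:i-1}}}.
$$

\textbf{Proof}. Approximate $2^{-K(x)}$ from below for all $x$. Each
increase of the approximation for $x$ creates a \emph{packet} addressed
to $x$, whose size is this increase. The packet travels from the root
of the binary tree to $x$ and changes its size on the way. We maintain
that at every stage the total size of the packets that have arrived at
any given node is less than $1$. For the root this is Kraft's
inequality.

Every node $v$ owns a copy of $D_v$. When a packet of size $\mu$ has to
go from $v$ to $v0$, the node cuts a horizontal strip of area $\mu W_v$
off the top of what remains of $D_v$. For a packet going to $v1$, it
cuts a vertical strip of that area off the right side. In both cases
\emph{the new size of the packet is the thickness of the strip}. Less
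than $W_v$ is removed in total, so the cuts are possible, and the
strips of each direction have total thickness less than $1$. This is
our invariant for $v0$ and $v1$. The positions of all cuts are
uniformly computable reals.

The \emph{length} of a horizontal strip is the length of its lower
side, and that of a vertical strip is the length of its left side. Let
$a(v0)$ and $a(v1)$ be the suprema of the lengths of horizontal and
vertical strips, respectively (zero if there are none). Then $a$ is
lower semicomputable.

Suppose that a horizontal strip of length $a_0$ is cut at height $h$,
and later a vertical strip of length $a_1$ is cut. Then
$(a_0,h)\in D_v$ and $a_1\le h$, so $(a_0,a_1)\in D_v$. The opposite
order is symmetric. Since $D_v$ is closed, $(a(v0),a(v1))\in D_v$.

The area of a strip is at most its length times its thickness. So the
step from $v$ to $vb$ multiplies the size of a packet by at least
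$W_v/a(vb)$. The packets addressed to $x$ start with total size
$2^{-K(x)}$ and arrive with total size at most $1$. The lemma is
proved.

\medskip

First use, at all nodes, the region $a_0a_1\le e^{-\lambda}$, where
$\lambda>0$ is rational. Its area is $e^{-\lambda}(1+\lambda)$.
Replacing $a$ by $\max(a,e^{-\lambda})$ keeps the pairs in the region.
Then $g=1+\lambda^{-1}\ln a$ is a lower semicomputable predictor, and
\begin{equation}\label{linear}
\lambda G(x)\ge|x|\ln(1+\lambda)-K(x)\ln2 .
\end{equation}
If $\omega$ has predictability at most $\pi$, it follows that
$\dim\omega\cdot\ln2\ge\ln(1+\lambda)-\lambda\pi$. Letting $\lambda$
tend to $1/\pi-1$, we get the lower bound in Theorem~3.

In particular, if $\dim\omega<d$, then for some lower semicomputable
predictor $g$ and some rational $\eta\in(0,1)$ we have
$G(\omega_{1:n})\ge(\frac12+\eta)n$ infinitely often. For each referee,
multiply the factors $1+\eta(g(x_{1:j})-\frac12)$ over her steps $j$.
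The result is a lower semicomputable supermartingale that bets against
her. We have
\begin{equation}\label{taylor}
\ln(1+z)\ge z-z^2\qquad\text{for }|z|\le\tfrac12,
\end{equation}
so the product of these $k$ supermartingales is at least
$\exp(3\eta^2n/4)$ on infinitely many prefixes. Hence one of them wins.
This proves Theorem~1(a). The argument also shows that \emph{a sequence
for which nobody is to blame has predictability $1/2$}.

Next use the region $a_0+a_1\le\sqrt2$, of area $2\sqrt2-2$. The
predictor $g=a/\sqrt2$ satisfies
$$
\prod_{j=1}^{|x|}g(x_{1:j})\ge2^{-K(x)}(2-\sqrt2)^{|x|}
=2^{-K(x)-\gamma|x|}.
$$
The product of the factors $2g(x_{1:j})$ over the steps of referee $i$
is a lower semicomputable supermartingale, so it is $O(t_i(x))$.
Multiplying over $i$, we get Theorem~2(a).

\section{Construction of a game}

It remains to show that cutting is the best one can do. We work on a
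tree of height $k\ge2$ and replace the regions by staircases.

A \emph{staircase} with $N$ steps is the union of the rectangles
$[0,u_l]\times[0,w_l]$, where
$$
0<u_0<\dots<u_N=1,\qquad 1=w_0>\dots>w_N>0
$$
are rational. Let $W$ be its area, and put
$$
\alpha_l=u_l(w_l-w_{l+1}),\qquad
\beta_l=w_{l+1}(u_{l+1}-u_l),\qquad
\Phi=u_0+w_N-W.
$$
We require that $\Phi\ge0$. Fix also two computable reals $c_1,c_2$,
and let
$$
c_*=\ln W+\Bigl(1-\frac\Phi W\Bigr)c_1+\frac\Phi W\,c_2 .
$$
A \emph{score} is a real function $y$ on the non-root nodes of the tree
such that for every internal node $z$ and every $l<N$
\begin{equation}\label{score}
\alpha_l\bigl(y(z0)-\ln u_l\bigr)+\beta_l\bigl(y(z1)-\ln w_{l+1}\bigr)
\le(\alpha_l+\beta_l)c_1,\qquad y(z0)\le c_2 .
\end{equation}
For a leaf $x$, let $Y(x)$ be the sum of $y$ along the path to $x$.

The game has two players, Mathematician (M) and Adversary (A). Its
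parameters, besides those above, are an integer $B$ and the numbers
$$
Z=1+kN,\qquad R=kc_*+2+\ln(4Z).
$$
At each move M makes a \emph{request} $(x,\mu)$, where $x$ is a leaf
and $\mu>0$ is a rational \emph{weight}. The total weight of his
requests may not exceed $1$. Then A must \emph{answer} with a score $y$
such that
$$
Y(x)\ge\ln\mu+R.
$$
The values of $y$ must be multiples of $1/k$ in $[-B,B]$, and may not
be smaller than in the previous answer. M wins if at some move A has no
answer.

\medskip

\textbf{Main Lemma}. \emph{M has a winning strategy.}

\medskip

The proof is given in Section~6. Here we put the lemma in the form in
which it is used.

Adversary has finitely many options at each move, so by K\"onig's lemma
a winning strategy is a finite tree. It can be found from the
parameters by search, because an illegal answer can be recognized as
such in finite time. Now suppose that a score $y$ with values in
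$[-B,B]$ is approximated from below. We round the approximations down
to multiples of $1/k$, which preserves~\eqref{score}. After each
request we wait until the rounded approximation is an answer. Some
request $(x,\mu)$ waits forever, and for it
\begin{equation}\label{win}
Y(x)\le\ln\mu+R+1=\ln\mu+kc_*+O(\log kN).
\end{equation}
If the function we are given is not a score, the procedure still makes
requests of total weight at most~$1$.

\medskip

\textbf{Corollary}. \emph{Given $k$ and approximations from below to a
predictor $g$ on the tree of height $k$, one can enumerate requests of
total weight at most $1$, one of which satisfies
\begin{equation}\label{corA}
L\cdot\bigl(G(x)-\pi k\bigr)\le\ln\mu+k\varphi(\pi)+O(\log k).
\end{equation}
Here $L>0$ and $\pi\in[1/2,1)$ are any given rationals. One can do the
same with the inequality
\begin{equation}\label{corB}
\sum_{i=1}^k\ln g(x_{1:i})\le\ln\mu-k\gamma\ln2+O(\log k).
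\end{equation}
The constants in $O(\log k)$ are absolute. In particular, they do not
depend on $L$.}

\medskip

\textbf{Proof}. In both cases let $N=k$. For~\eqref{corA}, put
$\lambda=1/\pi-1\in(0,1]$ and $\theta=1-\lambda/k$, and take
$u_l=\theta^{k-l}$, $w_l=\theta^l$. Then
$$
\alpha_l=\beta_l=\theta^k\lambda/k,\qquad W=\theta^k(1+\lambda),\qquad
\Phi=\theta^k(1-\lambda),\qquad \Phi/W=2\pi-1.
$$
The function $y=L(g-\pi)$ is a score for
$c_1=L(\frac12-\pi)-\frac{k+1}2\ln\theta$ and $c_2=L(1-\pi)$. The terms
of $c_*$ that contain $L$ cancel exactly. Since
$k\ln\theta=-\lambda+O(1/k)$,
$$
c_*=-\lambda+\ln(1+\lambda)+(1-\pi)\lambda+O(1/k)=\varphi(\pi)+O(1/k).
$$
Now apply~\eqref{win}.

For~\eqref{corB}, take a rational $u<1$ with $0\le u-(\sqrt2-1)\le1/k$.
Put $\Delta=(1-u)/k$, $u_l=u+l\Delta$ and $w_l=1-l\Delta$. Then
$$
W=1-\tfrac12(1-u)^2(1+1/k),\qquad 0\le\Phi=2u-W=O(1/k).
$$
Here $\alpha_l=u_l\Delta$ and $\beta_l=w_{l+1}\Delta$, and the sum
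$s=u_l+w_{l+1}=1+u-\Delta$ does not depend on $l$. By the concavity of
the logarithm, the logarithm of any positive predictor is a score for
$c_1=-\ln s$ and $c_2=0$. For these values
$$
c_*=\ln\frac{2\sqrt2-2}{\sqrt2}+O(1/k)=-\gamma\ln2+O(1/k).
$$
Apply~\eqref{win} to the bounded score
$y=\ln\bigl((1-\frac1k)g+\frac1{2k}\bigr)$. Its sum along a path is at
least the sum of $\ln g$ minus $O(1)$. The corollary is proved.

\section{From finite trees to the infinite tree}

We divide sequences into blocks of $k$ bits. In this section $v$
denotes a concatenation of blocks, $x$ denotes one block, and the
schedule is cyclic. We normalize the $t_i$ so that
$\sum_it_i(\Lambda)\le1$.

\subsection*{Three kinds of capital}

In each theorem we have to control one lower semicomputable function
$T(v)$, the \emph{capital} of A. We check that for a suitable integer
$H\ge0$ it has two properties.

\smallskip

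(i) For every $v$ there is an $x$ with $T(vx)\le T(v)$.

(ii) Given $v$ and rationals $r$ and $\delta>0$, we can enumerate
requests of total weight at most $1$. If $r<T(v)\le r+\delta/k$, then
one of them satisfies $T(vx)\le T(v)+\delta(\ln\mu+H)$.

\smallskip

In all three cases below, (i) holds because the average of $T(vx)$ over
$x$ is at most $T(v)$. The point of (ii) is that an approximate value
of a sum of lower semicomputable terms gives approximate values of all
the terms.

\medskip

\textbf{Sum} (for Theorem 1). Let $T=\sum_it_i$. Wait for rationals
$r_i\in[0,t_i(v)]$ with $\sum r_i>r$. Put $s_i=r_i+\delta/k$ and
$s=2\max_is_i$. Under the assumption of (ii) we have $t_i(v)\le s_i$,
so
$$
g(z)=\frac12+\frac{t_i(vz)-s_i}{s},\qquad\text{where }i=|z|,
$$
is a lower semicomputable predictor on the tree of height $k$. Each
$t_i$ bets once in the block, so
$$
T(vx)=\sum_is_i+s\bigl(G(x)-k/2\bigr)\le T(v)+\delta+s\bigl(G(x)-k/2\bigr).
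$$
Now~\eqref{corA} with $L=s/\delta$ gives (ii) with
$H=k\varphi(1/2)+O(\log k)$.

\medskip

\textbf{Product} (for Theorem 2). Let $T=\sum_i\ln t_i$; the $t_i$ are
positive because they are maximal. In this case we claim and use (ii)
only for $\delta=1$. Wait for rationals $r_i\in(0,t_i(v)]$ with
$\sum\ln r_i>r$. Then $t_i(v)\le s_i=r_ie^{1/k}$, so
$g(z)=t_i(vz)/(2s_i)$, where $i=|z|$, is a predictor. We have
$$
T(vx)\le T(v)+1+k\ln2+\sum_i\ln g(x_{1:i}),
$$
and~\eqref{corB} gives (ii) with $H=k(1-\gamma)\ln2+O(\log k)$.

\medskip

\textbf{Mixture of predictors} (for Theorem 3). Fix rationals
$\pi\in[1/2,1)$ and $\eta\in(0,1/2]$. Let $g_1,g_2,\ldots$ be an
effective list of all lower semicomputable predictors. (As usual, an
approximation is stopped when it is about to violate the definition.)
Put $G_e^v(x)=G_e(vx)-G_e(v)$ and
$$
q_e(\Lambda)=2^{-e},\qquad
q_e(vx)=q_e(v)\Bigl(1+\eta\bigl(G_e^v(x)/k-\pi\bigr)\Bigr),\qquad
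T=\sum_eq_e .
$$
Wait for rationals $r_e\in[0,q_e(v)]$, almost all zero, with sum
$s>\max(r,0)$. The predictor $g(z)=\sum_er_eg_e(vz)/s$ satisfies
$$
T(vx)\le T(v)+\delta+\frac{\eta s}{k}\bigl(G(x)-\pi k\bigr).
$$
So~\eqref{corA} gives (ii) with $H=k\varphi(\pi)+O(\log k)$.

\subsection*{One block}

In fact we shall know only an upper bound for $T(v)$. This is enough.

\medskip

\textbf{Block Lemma}. \emph{Given $v$ and rationals $c$ and $\delta>0$
\textup(with $\delta=1$ for the product\textup), we can enumerate pairs
$(x,\ell)$, where $\ell\in\{0,\dots,k\}$, such that
$\sum e^{-\ell}\le3k^2$. If $T(v)\le c$, then one of the pairs
satisfies $T(vx)\le c+\delta(H-\ell)$.}

\medskip

\textbf{Proof}. Enumerate $(x,k)$ for all $x$. Also run (ii) for each
$r=c-j\delta/k$, where $j=1,\dots,k^2$. For each request $(x,\mu)$
enumerate $(x,\lfloor\ln(1/\mu)\rfloor)$ if the second component is
less than $k$. The sum of $e^{-\ell}$ is at most $1+ek^2\le3k^2$.

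If $T(v)\le c-k\delta$, then one of the pairs $(x,k)$ works by (i). If
$c-k\delta<T(v)\le c$, then the assumption of (ii) holds for one of our
values of $r$. For the request $(x,\mu)$ that it provides, the pair
with $\ell=\min(k,\lfloor\ln(1/\mu)\rfloor)$ works. The lemma is
proved.

\subsection*{The infinite branch}

Start with $v=\Lambda$ and $c=1$, so that $T(v)\le c$. At a position
$(v,c)$ we choose $\delta$ as a computable function of $c$, specified
below, and apply the Block Lemma. Every pair $(x,\ell)$ leads to a new
position $(vx,\,c+\delta(H-\ell))$. We obtain an enumerable tree of
positions. By the Block Lemma it has an infinite branch along which
$T(v)\le c$. Let $\omega$ be the sequence of bits on this branch, and
let $\ell_1,\ell_2,\ldots$ be the numbers used on it.

Give each finite path from the root the weight
$\prod_j\bigl(e^{-\ell_j}/(3k^2)\bigr)$. The paths of length $m$ have
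total weight at most $1$, so by the coding theorem
\begin{equation}\label{coding}
K(\omega_{1:km})\ln2\le\sum_{j=1}^m\ell_j+m\ln(3k^2)+O(\log m).
\end{equation}
From here on, the constants in terms that are $o(m)$ may depend on $k$.
Appending fewer than $k$ bits increases $K$ and $\log t_i$ by at most a
constant, so it is enough to consider whole blocks.

For the product we always take $\delta=1$. Then
$T(\omega_{1:km})\le1+\sum_{j\le m}(H-\ell_j)$. Adding~\eqref{coding}
and dividing by $\ln2$, we get for $n=km$
$$
\sum_i\log t_i(\omega_{1:n})+K(\omega_{1:n})
\le\Bigl(1-\gamma+O\Bigl(\frac{\log k}{k}\Bigr)\Bigr)n+O(\log n).
$$
Since $\sum_iC_i=n-\sum_i\log t_i$, this is Theorem~2(b).

For the sum and the mixture, $T$ must remain bounded. So we make the
steps proportional to the distance from a ceiling: let
$$
\delta=\varepsilon\,(2-c),\qquad\text{where }\varepsilon=(k+H)^{-2}.
$$
One step multiplies $2-c$ by $1+\varepsilon(\ell-H)\ge1/2$. Hence $c<2$
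at all positions, and $T<2$ along our branch. On the other hand,
$c\ge T\ge0$ on this branch, so
$\prod_{j\le m}(1+\varepsilon(\ell_j-H))\le2$. By~\eqref{taylor} and
the inequality $\varepsilon(\ell_j-H)^2\le1$,
$$
\varepsilon\sum_{j=1}^m(\ell_j-H-1)\le\ln2 .
$$
Together with~\eqref{coding} this gives
$$
\Dim\omega\le\frac{H+1+\ln(3k^2)}{k\ln2}
=\frac{\varphi(\pi)}{\ln2}+O\Bigl(\frac{\log k}{k}\Bigr),
$$
where $\pi=1/2$ in the case of the sum.

In the case of the sum, each value of $t_i$ inside a block equals its
value at one of the two ends of the block. So all the $t_i$ are bounded
on $\omega$, and nobody is to blame. This proves Theorem~1(b). By the
remark in Section~3 it also gives the upper bound in Theorem~3 for
predictability $1/2$.

In the case of the mixture, every $q_e$ is bounded on $\omega$.
By~\eqref{taylor}, $G_e(\omega_{1:km})\le(\pi+\eta)km+O(1)$ for each
$e$, so the predictability of $\omega$ is at most $\pi+\eta$. Given a
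bound $\pi_0>1/2$ on predictability, choose $\pi$ close to $\pi_0$ with
$\pi+\eta\le\pi_0$, and choose $k$ large. This completes the proof of
Theorem~3.

\section{Game on a finite tree}

\subsection*{Informal discussion}

We now prove the Main Lemma. Mathematician runs the cutting procedure
backwards. Suppose that he has a list of requests for each of the two
subtrees of the root. He merges the lists by cutting the staircase. He
follows the first list while he cuts horizontal strips, and the second
one while he cuts vertical strips. The weights are multiplied by the
length of the current strip and divided by $W$.

A natural reply for A is to use the logarithm of this length as the
score of the corresponding child of the root. She might instead give
more to the child that is being used, hoping that the other one will
not be needed much. To prevent this, M changes direction at random.
After any strip there is a chance that he turns to the other child for
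good. This chance is chosen so that A gains nothing on average.

The random choices serve only to show that A has no winning strategy,
as in Yao's method for lower bounds~\cite{yao}. The rule for changing
direction resembles the replacement rule of reservoir sampling.

\subsection*{Random order of cuts}

For $i\le j$, let $D_{ij}$ be the union of the rectangles
$[0,u_l]\times[0,w_l]$ with $i\le l\le j$. We remove the staircase
$D_{0N}$ in $N+1$ \emph{cuts}. Each cut has a \emph{type}, $0$
(horizontal) or $1$ (vertical), and a \emph{length} $a$. If the
remaining set is $D_{ij}$ with $i<j$, the next cut is \emph{regular}:
\begin{itemize}
\item a cut of type $0$ removes the top strip, of length $u_i$ and area
$\alpha_i$, and leaves $D_{i+1,j}$;
\item a cut of type $1$ removes the rightmost strip, of length $w_j$
and area $\beta_{j-1}$, and leaves $D_{i,j-1}$.
\end{itemize}
The \emph{final} cut removes the remaining rectangle $D_{ii}$. Its
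length is $u_i$ if its type is $0$, and $w_i$ if its type is $1$.

Put $\Phi_{ij}=u_iw_i+u_jw_j-\operatorname{area}(D_{ij})$. A direct
computation gives
$$
\Phi_{0N}=\Phi\ge0,\quad
\Phi_{i+1,j}=\Phi_{ij}+\beta_i,\quad
\Phi_{i,j-1}=\Phi_{ij}+\alpha_{j-1},\quad
\Phi_{ii}=u_iw_i .
$$
The first cut has type $0$. After a regular cut that increases this
quantity from $\Phi'$ to $\Phi''$, the next cut has the same type with
probability $\Phi'/\Phi''$, and the other type otherwise. Products of
these fractions telescope, and we get three facts. The first two hold
conditionally on the types up to and including the cut in question.

\smallskip

(F1) A regular cut of type $0$ and length $u_l$ is the last cut of its
type with probability $\beta_l/(u_{l+1}w_{l+1})=1-u_l/u_{l+1}$. In that
case the final cut has length $w_{l+1}$ and area $u_{l+1}w_{l+1}$.

(F2) A regular cut of type $1$ and length $w_{l+1}$ is the last cut of
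its type with probability $\alpha_l/(u_lw_l)=1-w_{l+1}/w_l$. In that
case the final cut has length $u_l$ and area $u_lw_l$.

(F3) With probability $\Phi/(u_Nw_N)$ all cuts have type $0$. In that
case the final cut has length $1$ and area $u_Nw_N$.

\smallskip

Let $\xi_b$ be the length of the final cut if its type is $b$, and $0$
otherwise. For any cut of type $b$ and length $a$,
\begin{equation}\label{mart}
\E\,[\,\xi_b\mid\text{the types up to and including this cut}\,]=a .
\end{equation}
This is clear for the final cut. For the others use backward induction.
By (F1), a regular cut of type $0$ and length $u_l$ is followed, sooner
or later, by another cut of type $0$ with probability $u_l/u_{l+1}$,
and the first such cut has length $u_{l+1}$. For type $1$ use (F2).

\subsection*{Plans}

A \emph{plan} of height $h$ is a random object with finitely many
outcomes. An outcome consists of a partition of the time interval
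$[0,1)$ into finitely many half-open \emph{pieces}, and of two
functions of time $\tau$. The function $x(\tau)\in\{0,1\}^h$ is
constant on each piece. The function $\rho(\tau)>0$ is linear and
non-increasing on each piece. All endpoints and coefficients are
rational. Let $S$ be the sum of the values of $\rho$ at the left
endpoints of the pieces.

A \emph{response} to a plan assigns to every outcome and every $\tau$ a
score $y_\tau$ on the tree of height $h$. It must be bounded and
non-decreasing in $\tau$, and $y_\tau$ must be determined by the
restriction of the outcome to $[0,\tau]$.

\medskip

\textbf{Lemma on plans}. \emph{For every $h\ge0$ there is a plan of
height $h$ such that $\rho(\tau)\le1-\tau$ for all $\tau$, such that
$\E S\le1+hN$, and such that every response satisfies}
\begin{equation}\label{plan}
\E\int_0^1\bigl(Y_\tau(x(\tau))-\ln\rho(\tau)\bigr)\,d\tau\le1+hc_* .
\end{equation}

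\textbf{Proof}. For $h=0$ take one piece and $\rho(\tau)=1-\tau$.

For $h>0$ take two copies $P_0,P_1$ of the plan of height $h-1$, with
functions $x_b$ and $\rho_b$, and a random order of cuts, all three
independent. Remove the staircase continuously, at the rate of $W$
units of area per unit of time. During a cut of type $0$ the top edge
moves down, and during a cut of type $1$ the right edge moves left. Let
$\sigma_0$ and $\sigma_1$ be the total distances these two edges have
moved; they serve as the clocks of $P_0$ and $P_1$. During a cut of
type $b$ and length $a$ we have $d\tau=(a/W)\,d\sigma_b$, and we put
$$
x(\tau)=b\,x_b(\sigma_b),\qquad\rho(\tau)=\frac aW\,\rho_b(\sigma_b).
$$
A new piece begins whenever a cut begins or a piece of the active copy
begins. Note that if $\xi_b>0$, then $\sigma_b$ runs through all of
$[0,1)$.

We shall use~\eqref{mart} in the following form. Fix $b$ and
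$\sigma\in[0,1)$. Let $a_b(\sigma)$ be the length of the cut of type
$b$ during which the clock $\sigma_b$ passes $\sigma$, or $0$ if there
is no such cut. Let $F$ be determined by $P_0$, $P_1$ and the types up
to and including that cut. Then
\begin{equation}\label{weight}
\E\,[a_b(\sigma)F]=\E\,[\xi_bF],
\end{equation}
where both products are zero if there is no such cut. Take $F=1$,
integrate over $\sigma$, and sum over $b$. The total area removed is
$W$, so $\E\xi_0+\E\xi_1=W$.

\medskip

\textbf{The bound for $\rho$}. During a cut of type $b$ and length $a$,
the remaining set contains a rectangle with sides $a$ and $1-\sigma_b$.
The area of this set is $W(1-\tau)$. Therefore
$\rho(\tau)\le a(1-\sigma_b)/W\le1-\tau$.

\medskip

\textbf{The bound for $S$}. A piece of $P_b$ that begins at $\sigma$
contributes $a_b(\sigma)\rho_b(\sigma)/W$ to $S$. The order of cuts is
independent of $P_b$, and $\E a_b(\sigma)=\E\xi_b$. So the expected
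total of these contributions, for both values of $b$, is at most
$1+(h-1)N$. Every other piece begins together with one of the $N$ cuts
after the first one, and contributes at most $1$.

\medskip

To prove~\eqref{plan}, write the integrand as
$$
\ln W+\bigl(y_\tau(b)-\ln a\bigr)
+\bigl(Y'_\tau-\ln\rho_b(\sigma_b)\bigr),
$$
where $Y'_\tau$ is the sum of $y_\tau$ over the last $h-1$ nodes of the
path to $x(\tau)$.

\medskip

\textbf{The subtrees}. By~\eqref{weight}, the expected integral of the
last term equals
$$
\frac1W\sum_{b}\E\Bigl[\xi_b\int_0^1
\bigl(Y'_{\tau_b(\sigma)}-\ln\rho_b(\sigma)\bigr)\,d\sigma\Bigr],
$$
where $\tau_b(\sigma)$ is the time at which $P_b$ is active and its
clock shows $\sigma$. Fix an order of cuts with $\xi_b>0$ and an
outcome of $P_{1-b}$. The restriction of $y_{\tau_b(\sigma)}$ to the
subtree rooted at $b$ is then a response to $P_b$, and the distribution
of $P_b$ is unchanged. By the induction hypothesis, the displayed
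quantity is at most $1+(h-1)c_*$.

\medskip

\textbf{The root}. The integral of the middle term, multiplied by $W$,
is a sum over cuts. Each cut contributes its area times the average of
$y_\tau(b)-\ln a$ during the cut. We charge the final cut to the last
cut of the opposite type, if there is one.

Fix $P_0$, $P_1$ and the types up to and including a regular cut of
type $0$ and length $u_l$. This determines the response during that
cut. Let $y^*$ be the supremum of $y_\tau(0)$ there. The cut
contributes at most $\alpha_l(y^*-\ln u_l)$. At all later times
$y_\tau(0)\ge y^*$, so by~\eqref{score}
$$
\beta_l\bigl(y_\tau(1)-\ln w_{l+1}\bigr)
\le(\alpha_l+\beta_l)c_1-\alpha_l(y^*-\ln u_l).
$$
By (F1), the expected area charged to our cut is exactly $\beta_l$, and
a final cut charged to it has length $w_{l+1}$. So the cut and its
charge together contribute, in expectation, at most $c_1$ times their
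expected area $\alpha_l+\beta_l$. By (F2) the same is true for regular
cuts of type $1$.

The final cut is left uncharged only when all types are $0$. By (F3)
this accounts for expected area $\Phi$, and there
$y_\tau(0)-\ln a\le c_2$. Everything else has expected area $W-\Phi$.
Hence the expected integral of the middle term is at most
$((W-\Phi)c_1+\Phi c_2)/W=c_*-\ln W$.

Adding the three terms, we get~\eqref{plan}. The lemma is proved.

\subsection*{Winning strategy}

Suppose that M has no winning strategy. Since M can win only after
finitely many moves, the game is determined, and A has a strategy that
always answers.

Let M play against it according to a random outcome of the plan of
height $k$. Let $\rho_j$ be the value of $\rho$ at the beginning of the
$j$th piece, and put $S_j=\rho_1+\dots+\rho_j$. At his $j$th move M
requests the leaf assigned to this piece, with weight
$$
\mu_j=\frac{Z\rho_j}{(Z+S_j)^2}\le\frac{Z}{Z+S_{j-1}}-\frac{Z}{Z+S_j}.
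$$
These weights sum to at most $1$, so the moves are legal. Let $y_\tau$
be A's $j$th answer for all $\tau$ in the $j$th piece. This is a
response to the plan, and on that piece
$$
Y_\tau(x(\tau))\ge\ln\mu_j+R\ge\ln\rho(\tau)+\ln Z-2\ln(Z+S)+R .
$$
Since $\E S\le Z$, Jensen's inequality gives $\E\ln(Z+S)\le\ln(2Z)$. So
the left side of~\eqref{plan} is at least $R-\ln(4Z)=2+kc_*$, which is
a contradiction. This proves the Main Lemma, and with it
Theorems~1--3.

\section{Non-uniform measures}

A biased coin does not let the referees hide more. Let $P$ be a
computable measure on infinite sequences whose conditional
probabilities $p(vb)=P(vb)/P(v)$ are all at least some $\varepsilon>0$.
Supermartingales are now defined by the inequality
$p(v0)t(v0)+p(v1)t(v1)\le t(v)$, and blame is defined as before.

\medskip

\textbf{Theorem 4}. \emph{If
$$
\limsup_n\frac1n\ln\frac{2^{-K(\omega_{1:n})}}{P(\omega_{1:n})}>\frac12,
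$$
then for any number of referees and any schedule some referee is to
blame for $\omega$.}

\medskip

By Theorem~1(b), the constant $1/2$ cannot be decreased, as the uniform
measure shows.

\medskip

\textbf{Proof}. Consider a node $v$, write $p_b=p(vb)$, and put
$$
\psi=p_0p_1\,\frac{\ln p_0-\ln p_1}{p_0-p_1}.
$$
For $p_0=p_1$, this and the next formula are understood by continuity.
The logarithmic mean of $p_0$ and $p_1$ is at least their harmonic mean
$2p_0p_1$, so $\psi\le1/2$. Let $D_v$ be the region
$a_0^{p_0}a_1^{p_1}\le e^{-\psi}$. Its area is
$$
W_v=\frac{p_0e^{-\psi/p_0}-p_1e^{-\psi/p_1}}{p_0-p_1}.
$$
By the choice of $\psi$, the numbers $e^{-\psi/p_b}$ are proportional
to $p_b$. Hence $e^{-\psi/p_b}=p_bW_v$.

Apply the Cutting Lemma. We may assume that $a(vb)\ge e^{-\psi/p_b}$,
since raising a coordinate to this value keeps the pair in $D_v$. The
function $y(vb)=\ln a(vb)+\psi/p_b$ is lower semicomputable and takes
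values in $[0,1/(2\varepsilon)]$. It satisfies
$$
p_0y(v0)+p_1y(v1)\le\psi\le\frac12,\qquad
\sum_{j=1}^{|x|}y(x_{1:j})\ge\ln\frac{2^{-K(x)}}{P(x)} .
$$
For each referee, multiply the factors $1+\eta(y(x_{1:j})-\frac12)$
over her steps, where $\eta>0$ is a small rational. This gives $k$
lower semicomputable supermartingales, one against each referee. By the
assumption and~\eqref{taylor}, their product is unbounded on $\omega$
if $\eta$ is small enough. So one of them wins.

\end{document}
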